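\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Def}[subsection]{Definition}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\HH{\mathbb{H}}
\newcommand\calR{\mathcal{R}}
\newcommand\calC{\mathcal{C}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Id{\operatorname{Id}}
\newcommand\gen[1]{\langle #1\rangle}

\begin{document}

\title[The Homology of a Surface in Finite Covers]{Prescribing the Homology of a Quasi-Fuchsian Surface in Finite Covers of a Hyperbolic 3-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An embedded quasi-Fuchsian surface $W$ in a closed hyperbolic 3-manifold $M$ is known to lift to a finite cover in which its first homology injects. We determine all the other ways in which the rational first homology of $W$ can behave in a finite cover. Cutting a cover along a lift of $W$ produces a Lagrangian relation on $H_1(W,\QQ)$. We show that a Lagrangian relation arises in this way if and only if it relates only classes which are homologous in $M$. In particular, every subspace of the kernel of $H_1(W,\QQ)\to H_1(M,\QQ)$ is the exact kernel in some finite cover, and even at every level of a tower converging to the quasi-Fuchsian cover. As applications we prescribe linking numbers of curves on $W$ and the torsion part of the rational Alexander module dual to $W$.
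\end{abstract}
\maketitle

\section{Introduction}

Let $M=\HH^3/\Gamma$ be a closed oriented hyperbolic 3-manifold and let $W\subset M$ be a closed connected oriented embedded surface whose fundamental group injects onto a quasi-Fuchsian subgroup $H\subset\Gamma$. By the work of Agol \cite{Agol} and Haglund and Wise \cite{HW}, $H$ is a retract of a finite index subgroup of $\Gamma$. Earlier results of this kind are due to Long and Reid \cite{LR} and to Bergeron, Haglund, and Wise \cite{BHW}. Set
\[
    V \ = \ H_1(W,\QQ), \qquad N \ = \ \Ker\big(V\to H_1(M,\QQ)\big).
\]
The space $N$ can be large. Its dimension is at least the genus of $W$ if $W$ separates, and $N=V$ if $M$ is a rational homology sphere. The retraction shows that $W$ lifts to a finite cover $M'$ in which this kernel becomes zero.

Other results produce covers with prescribed homological features. Sun \cite{Sun1} showed that every finite abelian group is a direct summand of the first homology of a finite cover of $M$, see also Chu and Groves \cite{CG}. Sun \cite{Sun2} and Liu and Sun \cite{LS} showed that finite covers of $M$ dominate every closed oriented 3-manifold. In these theorems the prescribed homology is carried by a complex built for the purpose, not by a surface given in advance. Liu and Markovic \cite{LM} showed that a multiple of a rationally null-homologous curve bounds an immersed quasi-Fuchsian surface. However, adjoining such a surface to $W$ may create further relations in homology.

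This leaves the problem of deciding which homological positions the given surface $W$ can occupy in the finite covers $M'$ to which it lifts. To make the problem precise, cut $M'$ along the lift. We get a manifold $X$ with two inclusions $i_\pm:W\to X$, and a subspace
\[
    L(X) \ = \ \big\{\,(x,y)\in V\oplus V:\ i_-x=i_+y \text{ in } H_1(X,\QQ)\,\big\}.
\]
It determines the kernel of $V\to H_1(M',\QQ)$ and the Seifert form on this kernel. There are two evident restrictions on $L=L(X)$. By Poincar\'e duality it is a Lagrangian relation for the intersection form of $W$, and since $X$ maps to $M$,
\begin{equation}\label{E:condition}
    y-x\in N \qquad\text{for all}\quad (x,y)\in L.
\end{equation}
The virtual retraction realizes the identity relation.

Our main result, Theorem~\ref{T:main}, states that there are no other restrictions: \emph{every Lagrangian relation satisfying \eqref{E:condition} is realized by a finite cover}. The same holds for any number of lifts of $W$, and the lifts can be given arbitrarily wide collars. For example, if $M$ is a rational homology sphere, then every element of $\Sp(V)$ occurs. We have not found this problem stated in print, and we do not claim to resolve a named conjecture. Our solution is complete for embedded surfaces and rational coefficients. It does not treat immersed surfaces or integral homology.

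The proof has an algebraic and a geometric part. In Section~\ref{S:linear} we show that all the required relations can be assembled from the relation of $M$ itself and two special families. To realize these families we need a closed surface which crosses $W$ along a prescribed curve and satisfies no other relation with $H$. It is constructed in Section~\ref{S:thin} from a necklace of Kahn-Markovic surfaces \cite{KM} with small limit circles. The combination arguments used there go back to Maskit \cite{Maskit}, and their virtual forms to Gitik \cite{Gitik}, Baker and Cooper \cite{BC}, and Mart\'inez-Pedroza and Sisto \cite{MS}. The idea of extracting a quasi-Fuchsian surface from the boundary of a combination of other surfaces is that of Cooper and Futer \cite{CF}.

\section{Lagrangian Relations on a Finite Dimensional Symplectic Space}\label{S:linear}

This section contains the linear algebra which reduces the main theorem to two special cases. All vector spaces are finite dimensional over $\QQ$.

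\subsection{Elementary relations}
Let $(V,\omega)$ be a symplectic space. A \emph{Lagrangian relation} on $V$ is a subspace $L\subset V\oplus V$ of dimension $\dim V$ such that $\omega(x,x')=\omega(y,y')$ for all $(x,y),(x',y')\in L$. We identify an element of $\Sp(V)$ with its graph. The \emph{composition} of $L$ followed by $L'$ is the set of pairs $(x,z)$ such that $(x,y)\in L$ and $(y,z)\in L'$ for some $y$. Set
\[
    D(L) \ = \ \{\,y-x:\ (x,y)\in L\,\}.
\]
For $0\ne c\in V$ and $\mu\in\QQ$ define the \emph{elementary relation}
\[
    E(c,\mu) \ = \ \big\{\,(x,x+\alpha c):\ x\in V,\ \alpha\in\QQ,\ \omega(x,c)=\mu\alpha\,\big\}.
\]
It is Lagrangian. For $\mu\ne0$ it is the transvection $x\mapsto x+\mu^{-1}\omega(x,c)\,c$ along $c$. We write $K_c=E(c,0)$. This relation depends only on the line $\QQ c$. For a subspace $D\subset V$ we also set
\begin{equation}\label{E:LD}
    L_D \ = \ \{\,(x,y):\ y-x\in D,\ x+y\in D^\perp\,\}.
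\end{equation}
This is a Lagrangian relation with $D(L_D)=D$.

The following lemma extends to relations the classical factorization of a symplectic map into transvections, cf. \cite{Wall}.

\begin{Lem}\label{L:factor}
Every Lagrangian relation $L$ is a composition of elementary relations $E(c,\mu)$ with $c\in D(L)$.
\end{Lem}
\begin{proof}
We use induction on the dimension of $D=D(L)$. If $\tau$ is a transvection along a vector of $D$, put $L^\tau=\{(\tau x,y):(x,y)\in L\}$. Then $L^\tau$ is Lagrangian, $D(L^\tau)\subset D$, and $L$ is $\tau$ followed by $L^\tau$.

Suppose first that $\mu=\omega(x,y)\ne0$ for some $(x,y)\in L$. Let $c=y-x$ and $\tau=E(c,\mu)$. Then $\tau x=y$, so $(y,y)\in L^\tau$ and therefore $D(L^\tau)\subset y^\perp$. Since $c\notin y^\perp$, we get $\dim D(L^\tau)<\dim D$, and the induction applies.

Suppose now that $\omega(x,y)=0$ for all $(x,y)\in L$. Polarizing, and using that $L$ is Lagrangian, we find $\omega(x+y,y'-x')=0$ for all $(x,y),(x',y')\in L$. Hence $L=L_D$. If $D$ is isotropic, $L_D$ is the composition of the relations $K_c$, where $c$ runs through a basis of $D$. For $D=0$ this is the empty composition. If $D$ is not isotropic, choose $c,d\in D$ with $\omega(c,d)\ne0$ and let $\tau=E(c,1)$. Then $(-\tau d,d)\in L^\tau$ and $\omega(-\tau d,d)=\omega(c,d)^2\ne0$. Thus the first case applies to $L^\tau$.
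\end{proof}

\subsection{Closed families}
We give $V^k$ the direct sum form, again denoted by $\omega$. The \emph{trace} of a relation $L$ on $V^k\oplus V$ is the relation on $V^k$ consisting of the pairs $(x,y)$ such that $\big((x,w),(y,w)\big)\in L$ for some $w\in V$.

\begin{Def}
A \emph{closed family} is a set $\calR$ of Lagrangian relations on the spaces $V^k$, $k\ge1$, which contains all permutations of the factors and is closed under composition, direct sum, and trace.
\end{Def}

For a subspace $N\subset V$ set
\[
    N_k \ = \ \{\,(x_1,\dots,x_k)\in V^k:\ x_1+\dots+x_k\in N\,\}.
\]

\begin{Prop}\label{P:generate}
Let $\calR$ be a closed family which contains
\begin{equation}\label{E:special}
    K_{(x,-x)} \quad\text{and}\quad K_{(x,-x,x,-x)} \qquad\text{for all}\quad 0\ne x\in V.
\end{equation}
Let $L_0\in\calR$ be a relation on $V$ and put $N=D(L_0)$. Then $\calR$ contains every Lagrangian relation $L$ on $V^k$ with $D(L)\subset N_k$.
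\end{Prop}
\begin{proof}
All members of $\calR$ are Lagrangian, so to identify one of them with a given Lagrangian relation it suffices to prove one inclusion.

\emph{Step 1.} We show that $\calR$ contains all transvections along $c=(x,-x)\in V^2$, $x\neq0$. The argument imitates the way gates are obtained from measurements on an auxiliary system in quantum computation. In a second copy of $V^2$ let $u=(x,-x)$, and choose $v=(y,-y)$ with $\omega(v,u)=1$. For $\lambda\in\QQ$ the relations
\[
    K_{(0,v)}, \qquad K_{(c,u)}, \qquad K_{(0,v+\lambda u)}
\]
on $V^2\oplus V^2$ belong to $\calR$. Compose them in this order. The first one takes $(z,w)$ to a pair $(z,w_1)$ with $\omega(w_1,v)=0$. The second requires $\omega(w_1,u)=-\omega(z,c)$ and produces a pair $(z+\beta c,w_1+\beta u)$. The third does not change the first coordinate and requires
\[
    0 \ = \ \omega(w_1+\beta u,v+\lambda u) \ = \ -\lambda\,\omega(z,c)-\beta.
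\]
Taking the trace twice we obtain a member of $\calR$ which is contained in, and hence equal to, the map $z\mapsto z-\lambda\,\omega(z,c)\,c$.

\emph{Step 2.} Let $V^k_0\subset V^k$ be the space of vectors whose coordinates add up to zero. It is the tensor product of $V$ with a positive definite space, so it is symplectic. We show that
\begin{equation}\label{E:sumzero}
    E(c,\mu)\in\calR \qquad\text{for all}\quad 0\ne c\in V^k_0,\quad \mu\in\QQ.
\end{equation}
Let $\calC$ be the set of $c\in V^k$ such that all transvections along $c$ lie in $\calR$. Conjugation shows that $\calC$ is invariant under transvections along its own elements. We claim that $V^k_0\subset\calC$. For $k=2$ this is Step~1. Let $k\ge3$ and assume that $\calC$ contains $V^{k-1}_0\oplus0$. Then $\calC$ is invariant under $\Sp(V_0^{k-1})$, which acts transitively on the non-zero vectors of $V_0^{k-1}$ and trivially on its orthogonal complement. Denote by $\pi$ the orthogonal projection onto $V_0^{k-1}$.

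A vector $z\in V^k_0\setminus V_0^{k-1}$ is congruent modulo $V_0^{k-1}$ to a vector $u=(0,\dots,0,x,-x)$ with $x\ne0$. We have $u\in\calC$, $\pi u\ne0$, and $z-\pi z=u-\pi u$. If $\pi z\ne0$, an element of $\Sp(V_0^{k-1})$ takes $u$ to $z$, so $z\in\calC$. If $\pi z=0$, then by non-degeneracy $\omega(z,u')\ne0$ for some $u'=(0,\dots,0,y,-y)$. A non-trivial transvection along $u'$ takes $z$ to a vector with non-zero projection, and again $z\in\calC$. This proves the claim.

Thus $\calR$ contains $\Sp(V^k_0)$. Conjugating $K_{(x,-x,0,\dots,0)}$ by this group we obtain the remaining case $\mu=0$ of \eqref{E:sumzero}.

\emph{Step 3.} Let $0\ne c\in N_k$ and let $s\in N$ be the sum of its coordinates. Choose $a$ with $(a,a+s)\in L_0$. Since $(c,-s)\in V_0^{k+1}$, the composition of $\Id\oplus L_0$ followed by $E\big((c,-s),\mu\big)$ lies in $\calR$. If $\omega(z,c)=\big(\mu+\omega(a,s)\big)\alpha$, these two relations give
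\[
    (z,\alpha a) \ \longmapsto \ (z,\alpha a+\alpha s) \ \longmapsto \ (z+\alpha c,\alpha a).
\]
Hence the trace of the composition is $E\big(c,\mu+\omega(a,s)\big)$. As $\mu$ is arbitrary, $\calR$ contains all elementary relations with $c\in N_k$. It remains to apply Lemma~\ref{L:factor}.
\end{proof}

\section{Surface Subgroups with Thin Limit Sets}\label{S:thin}

From now on $M$, $\Gamma$, $W$, $H$, $V$, and $N$ are as in the introduction. In this section we construct a closed surface group which is amalgamated with $H$ along a prescribed simple closed curve.

\subsection{Known results about subgroups of $\Gamma$}
For $A\subset\Gamma$ we denote by $\Lambda(A)\subset S^2$ the limit set and by $\Omega(A)$ its complement. Since $\Gamma$ has no parabolic elements, its quasi-Fuchsian subgroups are closed surface groups. We use the following results.
\begin{enumerate}
\item[(F1)] A finitely generated subgroup of $\Gamma$ is either convex cocompact, or is a closed surface group with limit set $S^2$. This follows from the tameness theorem of Agol and Calegari-Gabai and from Canary's covering theorem, see \cite[Ch.~4]{AFW}.
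\item[(F2)] Every finitely generated subgroup $A\subset\Gamma$ is an intersection of finite index subgroups \cite{Agol}. Equivalently \cite{Scott}, every compact subset of $\HH^3/A$ embeds in $\HH^3/\Gamma'$ for some finite index subgroup $\Gamma'\supset A$.
\item[(F3)] Every convex cocompact subgroup of $\Gamma$ is a retract of a finite index subgroup \cite{Agol,HW}, see \cite[Ch.~4--5]{AFW}.
\item[(F4)] Any two disjoint closed round discs in $S^2$ are separated by the limit set of a quasi-Fuchsian subgroup of $\Gamma$ \cite{KM}, see \cite[Theorem~1.1]{CF}.
\item[(F5)] If $A$ and $B$ are convex cocompact, so is $C=A\cap B$, and $\Lambda(C)=\Lambda(A)\cap\Lambda(B)$ \cite{SS}. In particular, $\Omega(C)/C$ is compact.
\item[(F6)] If $A$ is finitely generated and non-elementary, the stabilizer in $A$ of a component $D$ of $\Omega(A)$ is finitely generated and has limit set $\partial D$ \cite{Ahlfors}. A finitely generated Kleinian group with two invariant components is quasi-Fuchsian \cite{Maskit70}.
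\end{enumerate}

\subsection{Combination of subgroups}
Let $C\subset A$. A set $U\subset S^2$ is \emph{precisely invariant} under $C$ in $A$ if it is $C$-invariant and $aU\cap U=\emptyset$ for all $a\in A\setminus C$. The next two lemmas are standard, cf. \cite{Maskit,BC}.

\begin{Lem}\label{L:pingpong}
Let $A,B\subset\Gamma$ be subgroups with a common subgroup $C$. Let $U_A\subset\Omega(A)$ and $U_B\subset\Omega(B)$ be precisely invariant under $C$ in $A$ and in $B$ respectively. Suppose that $U_A\cup U_B=\Omega(C)$ and $U_A\cap U_B\ne\emptyset$. Then $\gen{A,B}=A*_CB$, and the interior of $U_A\cap U_B$ lies in $\Omega(\gen{A,B})$.
\end{Lem}
\begin{proof}
An element of $A\setminus C$ maps $U_A$ into $\Omega(A)\setminus U_A\subset U_B\setminus U_A$. Similarly, an element of $B\setminus C$ maps $U_B$ into $U_A\setminus U_B$. Hence every non-empty alternating product of such elements moves $U_A\cap U_B$ off itself. Both assertions follow, since $C$ acts properly discontinuously on $\Omega(C)$.
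\end{proof}

\begin{Lem}\label{L:deep}
Let $C\subset A\subset\Gamma$ be finitely generated and let $U=CU_0$, where $U_0\subset\Omega(A)$ is compact. Then $U$ is precisely invariant under $C$ in some finite index subgroup $A'\supset C$ of $A$.
\end{Lem}
\begin{proof}
Only finitely many $a\in A$ satisfy $aU_0\cap U_0\ne\emptyset$. By (F2) we can choose $A'$ so that it contains none of them except those in $C$.
\end{proof}

\subsection{Four strips}
Let $\gamma\in H$ be represented by an essential simple closed curve on $W$. Denote by $\Omega_+$ and $\Omega_-$ the components of $\Omega(H)$. On each of the closed surfaces $\Omega_\pm/H$ choose an embedded closed annulus whose core represents $\gamma$, and let $U_\pm\subset\Omega_\pm$ be its $\gamma$-invariant lift. Then $U=U_+\cup U_-$ is precisely invariant under $\gen\gamma$ in $H$.

In the torus $\Omega(\gen\gamma)/\gen\gamma$ the images of $U_\pm$ are disjoint essential annuli. The closure of their complement consists of two more annuli. Their preimages $Z_1,Z_2$ in $\Omega(\gen\gamma)$ are connected $\gamma$-invariant strips. Set $Z=Z_1\cup Z_2$. Each of $U_\pm$ meets both $Z_1$ and $Z_2$, and the union of the core lines of $U_\pm$ separates $Z_1$ from $Z_2$ in $\Omega(\gen\gamma)$.

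\begin{Def}
A finitely generated subgroup $A\subset\Gamma$ is \emph{thin} if $\gamma\in A$ and $Z\subset\Omega(A)$.
\end{Def}

By (F1) a thin group is convex cocompact.

\begin{Lem}\label{L:join}
If $A$ and $B$ are thin, there is a thin group whose limit set contains $\Lambda(A)\cup\Lambda(B)$.
\end{Lem}
\begin{proof}
Let $C=A\cap B$. By (F5) the images of $\Lambda(A)\setminus\Lambda(C)$, $\Lambda(B)\setminus\Lambda(C)$, and $Z$ in the closed surface $\Omega(C)/C$ are pairwise disjoint compact sets. Choose disjoint open neighborhoods $O_A,O_B$ of the first two, whose closures miss the third. Let $U_A,U_B\subset\Omega(C)$ be the preimages of the complements of $O_A,O_B$. Then $U_A\subset\Omega(A)$, $U_B\subset\Omega(B)$, $U_A\cup U_B=\Omega(C)$, and $Z$ lies in the interior of $U_A\cap U_B$.

By Lemma~\ref{L:deep} the sets $U_A,U_B$ are precisely invariant under $C$ in finite index subgroups $A'\subset A$, $B'\subset B$. These have the same limit sets as $A$ and $B$. The group $\gen{A',B'}$ is thin by Lemma~\ref{L:pingpong}.
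\end{proof}

\begin{Lem}\label{L:necklace}
There is a thin group $G$ such that $Z_1$ and $Z_2$ lie in different components of $\Omega(G)$.
\end{Lem}
\begin{proof}
Let $p$ be a point on one of the two core lines. Choose a closed round disc $D$ centered at $p$, which lies in the interior of $U$ and is disjoint from its translates by non-trivial powers of $\gamma$. By (F4) there is a quasi-Fuchsian group $B_p\subset\Gamma$ whose limit set lies in the interior of $D$ and bounds a Jordan domain $J_p$ with $p\in J_p\subset D$. By Lemma~\ref{L:deep} we may assume that $U_B=S^2\setminus\operatorname{int}D$ is precisely invariant under the trivial group in $B_p$.

Let $z\in Z$. If $O$ is a sufficiently small disc around $z$, then $O\subset U_B$ and the set $U_A=D\cup O$ is disjoint from its translates by non-trivial powers of $\gamma$. Lemma~\ref{L:pingpong}, applied to $\gen\gamma$ and $B_p$ with $C$ trivial, gives $z\in\Omega(\gen{\gamma,B_p})$. Thus $\gen{\gamma,B_p}$ is thin.

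The core lines are covered by the $\gen\gamma$-translates of finitely many domains $J_p$. By Lemma~\ref{L:join} there is a thin group $G$ whose limit set contains the boundaries of all these translates. A path in $\Omega(\gen\gamma)$ from $Z_1$ to $Z_2$ starts outside all these domains and meets a core line. Hence it meets $\Lambda(G)$.
\end{proof}

\begin{Prop}\label{P:amalgam}
There are a closed orientable surface $F$ of genus at least two and a subgroup $\Sigma=\pi_1(F)\subset\Gamma$ containing $\gamma$ such that
\begin{enumerate}
\item[(i)] $\gamma$ is represented by a non-separating simple closed curve on $F$;
\item[(ii)] $\Lambda(\Sigma)$ meets both $\Omega_+$ and $\Omega_-$;
\item[(iii)] $\gen{H,\Sigma}=H*_{\gen\gamma}\Sigma$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $G$ be as in Lemma~\ref{L:necklace}. Let $D_1\supset Z_1$ be a component of $\Omega(G)$ and let $G_1\subset G$ be its stabilizer. By (F6), $D_1$ is also a component of $\Omega(G_1)$, so $Z_2$ lies in a different component $D_2$ of $\Omega(G_1)$. Let $\Sigma\subset G_1$ be the stabilizer of $D_2$. Since $\gamma$ preserves $Z_1$ and $Z_2$, we have $\gamma\in\Sigma$. By (F6), $\Sigma$ is finitely generated and $D_2$ is an invariant component of $\Omega(\Sigma)$. The component which contains $D_1$ is a second invariant component. Hence $\Sigma$ is a thin quasi-Fuchsian group whose limit set separates $Z_1$ from $Z_2$. This limit set must meet both $U_+$ and $U_-$, which proves (ii).

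These properties are preserved when $\Sigma$ is replaced by a finite index subgroup containing $\gamma$. By Lemma~\ref{L:deep} we may therefore assume that $Z$ is precisely invariant under $\gen\gamma$ in $\Sigma$. Then the annulus $Z_2/\gen\gamma$ embeds in $F=D_2/\Sigma$, so $\gamma$ is represented by a simple curve. If this curve separates, pass to a double cover of $F$ which is non-trivial over both sides. The curve lifts to a non-separating curve in this cover, which gives (i). Finally, (iii) follows from Lemma~\ref{L:pingpong} applied to $H$ and $\Sigma$ with the sets $U$ and $Z$.
\end{proof}

\section{The Relations Associated to Finite Covers}\label{S:covers}

In this section we show that the relations coming from finite covers form a closed family which contains \eqref{E:special}, and deduce the main theorem. Homology is taken with rational coefficients and $\omega$ is the intersection form on $V$. By a \emph{lift} of $W$ to a cover of $M$ we mean a component of the preimage of $W$ which maps to $W$ homeomorphically.

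\begin{Def}
A \emph{$k$-block} is a manifold $X$ obtained by cutting a finite, not necessarily connected, cover $M'\to M$ along $k$ distinct ordered lifts of $W$. We call $M'$ the \emph{closure} of $X$.
\end{Def}

\subsection{The relation of a block}
The two sides of $W$ give two maps $i_\pm:V^k\to H_1(X)$. Set
\[
    L(X) \ = \ \{\,(x,y)\in V^k\oplus V^k:\ i_-x=i_+y\,\}.
\]
The kernel of $H_1(\partial X)\to H_1(X)$ is Lagrangian by Poincar\'e duality. Hence $L(X)$ is a Lagrangian relation. By the Mayer-Vietoris sequence, the kernel of $H_1(X)\to H_1(M')$ is the image of $i_--i_+$. Thus $d\in V^k$ vanishes in $H_1(M')$ if and only if $i_-(y-d)=i_+y$ for some $y$, that is,
\begin{equation}\label{E:kernel}
    D\big(L(X)\big) \ = \ \Ker\big(V^k\to H_1(M')\big).
\end{equation}

Denote by $\calR$ the set of relations of all blocks. Cutting $M$ itself along $W$ we obtain $L_0\in\calR$ with $D(L_0)=N$.

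\begin{Lem}\label{L:closed}
$\calR$ is a closed family.
\end{Lem}
\begin{proof}
By (F3) there is a finite cover whose fundamental group retracts onto $H$. By \eqref{E:kernel} the corresponding 1-block has $D(L)=0$, so its relation is the identity. We call such a block an \emph{identity block}. Disjoint unions of blocks realize direct sums.

Suppose that in a union of blocks each positive boundary component is glued to a negative one by the identity of $W$, according to any bijection. The result is a closed manifold with a local homeomorphism to $M$, and hence a finite cover. Therefore we again get a block if we renumber the positive boundary components, or glue the positive boundary of one $k$-block to the negative boundary of another, or glue together the last pair of boundary components of a block. By the Mayer-Vietoris sequence these operations realize permutations, composition, and trace.
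\end{proof}

\subsection{The special relations}
Let $0\ne x\in V$. After rescaling, $x$ is the class of a non-separating simple closed curve $\gamma$ on $W$. Let $F$ and $\Sigma$ be as in Proposition~\ref{P:amalgam}, and put
\[
    Q \ = \ H*_{\gen\gamma}\Sigma \ \subset\ \Gamma, \qquad M_Q \ = \ \HH^3/Q.
\]
Let $\widetilde W\subset\HH^3$ be the component of the preimage of $W$ whose stabilizer in $\Gamma$ is $H$. Its image $W_Q\subset M_Q$ is a lift of $W$.

\begin{Lem}\label{L:onecurve}
The inclusion $\Sigma\subset Q$ is induced by a map $f:F\to M_Q$ transverse to $W_Q$, such that $f^{-1}(W_Q)$ is a single curve representing $\gamma$. The complex $W\cup_fF$, obtained by attaching $F$ to $W$ along this curve, maps to $M_Q$ by an isomorphism on fundamental groups.
\end{Lem}
\begin{proof}
Choose $f$ transverse to $W_Q$ with the least possible number of components of $f^{-1}(W_Q)$, and let $\tilde f:\widetilde F\to\HH^3$ be its $\Sigma$-equivariant lift. Since $W_Q$ is $\pi_1$-injective and $M_Q$ is aspherical, all the components are essential in $F$.

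A component gives a non-trivial element of $\Sigma$ which is conjugate in $Q$ into $H$. In the Bass-Serre tree of $Q$ this element fixes the vertex $\Sigma$ and another vertex, so it fixes an edge at $\Sigma$. Hence it is conjugate in $\Sigma$ into $\gen\gamma$. Being simple, the component is isotopic to $\gamma$. Its $\gamma$-invariant lift to $\widetilde F$ is mapped by $\tilde f$ into a $\gamma$-invariant plane $q\widetilde W$, $q\in Q$. The subgroup $\gen\gamma$ is malnormal in $H$ and in $\Sigma$, so $\gamma$ fixes exactly one edge of the tree. Therefore $q\widetilde W=\widetilde W$.

Suppose there are at least two components. Then two of them bound an annulus whose interior misses $f^{-1}(W_Q)$. On this annulus $f$ lifts to $\HH^3/\gen\gamma$, with both boundary curves in $\widetilde W/\gen\gamma$. The latter surface is a deformation retract of $\HH^3/\gen\gamma$. Hence the annulus can be homotoped into $W_Q$ relative to its boundary and then pushed across it. This removes two components and contradicts minimality. If there were no components, the image of $\tilde f$ would lie on one side of $\widetilde W$, contrary to Proposition~\ref{P:amalgam}(ii).

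So there is exactly one component, and its $\gamma$-invariant lift is mapped into $\widetilde W$. The last assertion now follows from van Kampen's theorem and Proposition~\ref{P:amalgam}(iii).
\end{proof}

\begin{Prop}\label{P:special}
$\calR$ contains the relations \eqref{E:special}.
\end{Prop}
\begin{proof}
Let $S_1$ be $F$ cut along $\gamma$. It is a connected orientable surface of positive genus with two boundary curves. Attach them by means of $f$ to two separate copies of $W$, and call the resulting complex $Y_1$. The complex $W\cup_fF$ is obtained from $Y_1$ by identifying the two copies. Hence $Q$ is an HNN extension of $\pi_1(Y_1)$, and $\pi_1(Y_1)$ is a subgroup of $\Gamma$. Since $S_1$ has positive genus, there is a double cover $Y_2\to Y_1$ which is trivial over both copies of $W$ and for which the preimage $S_2$ of $S_1$ is connected.

Let $n\in\{1,2\}$ and $A=\pi_1(Y_n)$. The map $Y_n\to M_Q$ lifts to $\HH^3/A$, and takes the $2n$ copies of $W$ to lifts of $W$. These lifts are distinct. For $n=1$ this is seen in the infinite cyclic cover of $M_Q$ dual to $W_Q$, and for $n=2$ it follows by passing to the double cover. The interior of $S_n$ misses the lifts, because its image in $M_Q$ misses $W_Q$.

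The group $A$ is convex cocompact by (F1). Indeed, a closed surface group containing $H$ contains it with finite index, and so cannot have limit set $S^2$. By (F2) and (F3) there is a finite cover $M'$ such that $\pi_1(M')$ retracts onto $A$ and the image of $Y_n$ in $\HH^3/A$ embeds in $M'$. Let $X$ be the block obtained by cutting $M'$ along the $2n$ lifts.

Number the lifts so that $\partial S_n$ represents $c=(x,-x)$ if $n=1$ and $c=(x,-x,x,-x)$ if $n=2$. Since $S_n$ is connected, the kernel of $V^{2n}\to H_1(Y_n)$ is $\QQ c$. The retraction shows that $H_1(Y_n)$ injects into $H_1(M')$. By \eqref{E:kernel} we get $D(L(X))=\QQ c$.

The surface $S_n$ maps to $X$. It approaches the odd-numbered lifts from one side and the even-numbered lifts from the other. Its boundary therefore gives a pair $(p,p+c)\in L(X)$ in which all coordinates of $p$ are multiples of $x$. In particular, $\omega(p,c)=0$. Any element of $L(X)$ has the form $(z,z+\alpha c)$, and pairing it with $(p,p+c)$ gives
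\[
    \omega(z,c) \ = \ \alpha\,\omega(p,c) \ = \ 0.
\]
Thus $L(X)\subset K_c$, and equality holds by dimension.
\end{proof}

\begin{Thm}\label{T:main}
Let $W$ be a closed connected oriented embedded quasi-Fuchsian surface in a closed oriented hyperbolic 3-manifold $M$, and let $k\ge1$. A subspace $L\subset V^k\oplus V^k$ is the relation of a $k$-block if and only if it is a Lagrangian relation and $D(L)\subset N_k$.

In this case, given a compact set $C\subset\HH^3/H$, the block can be chosen so that its closure $M'$ is connected and each of the $k$ coverings $\HH^3/H\to M'$ determined by the lifts is injective on $C$.
\end{Thm}
\begin{proof}
The conditions are necessary by Poincar\'e duality and \eqref{E:kernel}. They are sufficient by Lemma~\ref{L:closed} and Propositions~\ref{P:special} and~\ref{P:generate}.

Let $X$ be a block with relation $L$. If $k\ge2$, choose $c\in V_0^k$ with all coordinates non-zero, and compose $X$ with blocks realizing the mutually inverse maps $E(c,1)$ and $E(c,-1)$. This does not change $L$. The map $E(c,1)$ takes a generic vector of any one factor of $V^k$ to a vector with all coordinates non-zero. Hence the whole boundary of its block lies in one component.

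Enlarge $C$ to a compact connected neighborhood of $\widetilde W/H$. By (F2) and (F3) there is an identity block $I$ in whose closure $C$ embeds. Compose $X$ on each side with $k$ copies of $I$. The relation is unchanged. In the new closure each of the $k$ lifts is adjacent to two copies of $I$, which contain the two halves of $C$. Thus $C$ embeds around each lift. Since $I$ is connected, all $k$ lifts lie in one component of the closure, and we discard the other components.
\end{proof}

\section{Kernels, Linking Numbers, and Alexander Modules}

In this section we apply Theorem~\ref{T:main} with $k=1$ to three classical invariants of the pair $(M',W)$.

\subsection{The kernel in homology}
The virtual retraction theorem gives the case $K=0$ of the next statement. The other cases show that separating $H$ from more and more elements of $\Gamma$ does not force any new class of $W$ to survive.

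\begin{Cor}
For every subspace $K\subset N$ there are finite index subgroups $\Gamma\supset\Gamma_1\supset\Gamma_2\supset\cdots$ with $\bigcap_j\Gamma_j=H$ such that
\[
    \Ker\big(H_1(H,\QQ)\to H_1(\Gamma_j,\QQ)\big) \ = \ K \qquad\text{for all}\quad j\ge1.
\]
\end{Cor}
\begin{proof}
Let $C_1\subset C_2\subset\cdots$ be compact sets exhausting $\HH^3/H$ and put $\Gamma_0=\Gamma$. Given $\Gamma_{j-1}$, apply Theorem~\ref{T:main} to the lift of $W$ in $\HH^3/\Gamma_{j-1}$, the relation $L_K$ of \eqref{E:LD}, and the set $C_j$. By \eqref{E:kernel} the kernel for the resulting subgroup $\Gamma_j$ is $K$, so the construction can be continued. If $g\in\Gamma\setminus H$ and $p\in\HH^3$, then $p$ and $gp$ have distinct images in $C_j$ for large $j$. Hence $g\notin\Gamma_j$.
\end{proof}

\subsection{Linking numbers}
Two disjoint rationally null-homologous curves in a closed oriented 3-manifold have a rational linking number. For a curve on $W$ we define the self-linking number using a push-off normal to $W$.

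\begin{Cor}
Let $c_1,\dots,c_r$ be disjoint oriented simple closed curves on $W$ whose classes are linearly independent and lie in $N$. Then every symmetric rational $r\times r$ matrix is the linking matrix of these curves on a lift of $W$ to some finite cover of $M$.
\end{Cor}
\begin{proof}
Let $(b_{ij})$ be symmetric. Since $\omega(c_i,c_j)=0$, the pairs $\big(x,x+\sum_i\alpha_ic_i\big)$ with $\omega(x,c_j)=\sum_i\alpha_ib_{ij}$ for all $j$ form a Lagrangian relation $L$, and $D(L)$ is spanned by the $c_i$. Let $X$ be a block realizing $L$. A pair $(x,x+c_i)\in L$ bounds a rational 2-chain in $X$. In the closure of $X$ this gives a chain which is bounded by a push-off of $c_i$ and meets $W$ in the class $x$. Its intersection number with $c_j$ is $\pm\omega(x,c_j)=\pm b_{ij}$, where the sign depends only on orientation conventions.
\end{proof}

\subsection{Alexander modules}
A non-separating lift of $W$ to $M'$ defines an infinite cyclic cover of $M'$. Its first rational homology is a module over $\QQ[t,t^{-1}]$, the \emph{Alexander module} dual to $W$.

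\begin{Cor}
Let $T\in\Sp(V)$ satisfy $(T-1)V\subset N$. Then $W$ has a non-separating lift to a finite cover of $M$ such that the torsion submodule of the dual Alexander module is $V$, with a generator $t$ of the deck group acting by $T$. If $M$ is a rational homology sphere, this holds for every $T\in\Sp(V)$.
\end{Cor}
\begin{proof}
Let $X$ be a block with connected closure and $L(X)=T$. Then $i_\pm$ are injective and $i_-=i_+T$. In particular, the two boundary surfaces lie in the same component of $X$, so $X$ is connected. By the Mayer-Vietoris sequence the Alexander module is the cokernel of
\[
    t\,i_+-i_- \ = \ i_+(t-T):\ V[t,t^{-1}] \ \longrightarrow \ H_1(X)[t,t^{-1}].
\]
This is the direct sum of $V[t,t^{-1}]/(t-T)$ and a free module.
\end{proof}

\end{document}
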